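\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Statistics-driven ferromagnetism of multicomponent anyons in one-dimensional optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spinor fermions hopping between neighboring sites of an open chain cannot be ferromagnetic, whatever the spin-independent potential and on-site interaction. Recent numerical work on the multicomponent Anyon--Hubbard model found that their antiferromagnetism survives at every statistical phase $\theta$. We prove this for the uniform lattice at half filling, for any interaction and any number $N$ of components. There the ground state is a unique singlet, the spin structure factor is monotonic in $|k|$, and the anyonic momentum distribution can be singular only at $k=\pm\pi/2-\theta/2$. We then prove that antiferromagnetism is not a general property of these anyons. In a period-four superlattice with uniform tunneling and uniform repulsion, changing $\theta$ alone drives a transition to an SU($N$) ferromagnet near $\theta=\pi/2$. For two components and every $\theta\neq0$ modulo $2\pi$, we construct a periodic nearest-neighbor chain that is ferromagnetic even without interactions. Both results hold at fixed couplings for arbitrarily long chains. The Lieb--Mattis theorem therefore fails at every statistical phase except the fermionic one.
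\end{abstract}

\maketitle

\section{Introduction}

Exchange statistics constrains the magnetism of identical particles. Spinor bosons with spin-independent forces have a fully polarized ground state \cite{EL}. Fermions on an open chain with nearest-neighbor tunneling obey the opposite rule. By the Lieb--Mattis theorem \cite{LM} and its SU($N$) extension \cite{Hak}, their ground state has the smallest possible spin for all spin-independent potentials and on-site interactions. Ferromagnetic Hubbard chains need a further ingredient, such as longer-range tunneling \cite{Tas}.

Anyons interpolate between the two statistics \cite{Lei}. In one dimension (1D) they can be defined on a lattice \cite{Ost,Kei} and have been realized with cold atoms \cite{Kwan}. The statistical phase is known to drive transitions in single-component lattice models \cite{Kei,GS,Bon}, and in a multicomponent continuum gas at fixed component densities \cite{SPK}. Its effect on the ground-state spin is less understood.

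Basak, Guan, and Pu \cite{BGP} recently studied multicomponent lattice anyons that anticommute on the same site. Their density-matrix renormalization-group calculations, for 40 sites and up to four components, show a strongly reconstructed momentum distribution. The spin correlations nevertheless remain antiferromagnetic for all $\theta$, and the ground state selects spin balance. A companion paper explains this at strong coupling through an effective spin chain \cite{BGP2}. Reference~\cite{BGP} leaves statistics-driven phase transitions for future work. This raises a question: does the fermionic prohibition of ferromagnetism extend to these anyons?

Here, we show that it does not. We first establish the antiferromagnetic picture rigorously for the half-filled uniform lattice (Theorem~\ref{t:half}). We then prove a statistics-driven transition to a ferromagnet in a simple superlattice (Theorem~\ref{t:super}), and the existence of ferromagnetic chains at every nonzero statistical phase (Theorem~\ref{t:all}).

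Section~\ref{s:sys} defines the model. Section~\ref{s:gs} states the results and their physical origin, and Sec.~\ref{s:sum} gives a summary and outlook. The proofs, which use no numerical input, are in Appendices~\ref{a:rp}--\ref{a:all}.

\section{\label{s:sys}System}

We consider $N\ge2$ components on $L$ sites, with Hamiltonian
\begin{align}
H={}&-\sum_{i,\alpha}J_i\big(a^\dagger_{i\alpha}a_{i+1,\alpha}+\text{H.c.}\big)+\sum_i v_i(n_i),\label{H}\\
v_i(n)={}&\varepsilon_i n+\tfrac12U_i\,n(n-1),\nonumber
\end{align}
where $J_i>0$ and $n_i=\sum_\alpha n_{i\alpha}$. The operators obey
\begin{align}
a_{j\alpha}a^\dagger_{l\beta}+e^{-i\theta\sgn(j-l)}a^\dagger_{l\beta}a_{j\alpha}&=\delta_{jl}\delta_{\alpha\beta},\nonumber\\
a_{j\alpha}a_{l\beta}+e^{i\theta\sgn(j-l)}a_{l\beta}a_{j\alpha}&=0.
\end{align}
The choice $J_i=J$, $U_i=U$, $\varepsilon_i=0$ is the uniform model of Ref.~\cite{BGP}. Chains are open unless stated otherwise. The Hamiltonian is U($N$) invariant and conserves the populations $M_\alpha$ and their sum $M$.

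\paragraph*{Fermionic mapping.} With $a_{j\alpha}=\exp(-i\theta\sum_{l<j}n_l)\,c_{j\alpha}$ \cite{Kei,BGP}, the $c_{j\alpha}$ are fermions and
\begin{equation}
a^\dagger_{i\alpha}a_{i+1,\alpha}=c^\dagger_{i\alpha}e^{-i\theta n_i}c_{i+1,\alpha}.\label{hop}
\end{equation}
A leftward hop onto a site holding $n$ particles carries the phase $e^{-i\theta n}$. A rightward hop that leaves $n$ particles behind carries $e^{i\theta n}$.

\section{\label{s:gs}Ground-state properties}

\subsection{Observables}

We use the one-body and spin correlations of Ref.~\cite{BGP},
\begin{align}
C(j,l)&=\frac1N\sum_\alpha\langle a^\dagger_{j\alpha}a_{l\alpha}\rangle,\\
S(j,l)&=\sum_{\alpha\ne\beta}\frac{\langle(n_{j\alpha}-n_{j\beta})(n_{l\alpha}-n_{l\beta})\rangle}{2N(N-1)}.
\end{align}
Their transforms $L^{-1}\sum_{j,l}e^{ik(j-l)}(\cdots)$ are the momentum distribution $n_k$ and the spin structure factor $S(k)$. The polarization $\mathcal P$ is the largest value of $\langle M_1-M_2\rangle$ among the ground states. At $\theta=0$ one always has $\mathcal P\le1$ \cite{LM,Hak}. A ferromagnet has $\mathcal P\propto L$.

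\subsection{Uniform lattice at half filling}

Besides the open chain, we consider the ring closed by the term $-J\sum_\alpha(e^{i\varphi}a^\dagger_{L\alpha}a_{1\alpha}+\text{H.c.})$, with twist $\varphi=(\pi-\theta)(L/2-1)$.

\begin{theorem}\label{t:half}
Take the uniform model with even $L\ge4$, $M=NL/2$, and arbitrary $N$, $\theta$, and real $U$.

(a) On the open chain and on the ring, the ground state is unique, is an SU($N$) singlet, and has $S(j,L+1-j)<0$.

(b) Let $C_r$ and $S_r$ be limits of the ring correlations $C(j,j+r)$ and $S(j,j+r)$ along any sequence $L\to\infty$. There are finite positive measures $\mu_C$ and $\mu_S$ on $[-1,1]$ such that, for $r\ge1$,
\begin{align}
C_r&=(ie^{-i\theta/2})^{r-1}\int x^{r-1}\,d\mu_C(x),\nonumber\\
S_r&=-\int x^{r-1}\,d\mu_S(x).\label{mom}
\end{align}
\end{theorem}

Appendix~\ref{a:rp} proves this by reflection positivity. Put $k_\pm=\pm\pi/2-\theta/2$ and $D_p=1-2x\cos p+x^2$. Abel summation of the Fourier series gives, for $0<|k|,|p|<\pi$,
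\begin{align}
S(k)&=S_0-2\int\frac{\cos k-x}{D_k}\,d\mu_S,\\
n_{k_++p}&=\frac12+2\int\frac{\sin\frac\theta2(\cos p-x)-\cos\frac\theta2\sin p}{D_p}\,d\mu_C.
\end{align}
The derivative of $(\cos p-x)/D_p$ with respect to $\cos p$ is $(1-x^2)/D_p^2\ge0$. Hence $S(k)$ is nondecreasing between $k=0$ and $2k_{\rm F}=\pi$. This is the antiferromagnetic shape seen at lower fillings in Ref.~\cite{BGP}.

The momentum distribution is analytic except possibly at $k_\pm$, and these positions do not depend on $N$ or $U$. The string-only estimate of Ref.~\cite{BGP} places them at $\pm\pi/2-N\theta/2$. At this filling, the state-mediated correction is therefore exactly $(N-1)\theta/2$. For $0\le\theta\le\pi$ the asymmetry has a definite sign, $n_{k_+-p}\ge n_{k_++p}$ for $0<p<\pi$. At $\theta=\pi$, $n_k$ is nonincreasing in $|k|$, so half-filled pseudobosons have no finite-momentum peak.

\subsection{Superexchange between localized moments}

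We now allow spatial modulation. Divide the chain into consecutive blocks and write $H=H_0+\lambda T$, where $\lambda T$ is the tunneling between blocks. Call a block a \emph{moment} if its ground space, over all particle numbers, is one copy of the fundamental representation $\mathbb C^N$. Call it a \emph{spacer} if its ground state is unique.

We take a periodic pattern in which every $R$th block is a moment and the others are spacers. The chain contains $q$ moments, with one at each end. For $q=2$, the symmetric and antisymmetric combinations of the moments split as
\begin{equation}
E_{\rm sym}-E_{\rm anti}=2K\lambda^{2R}+O(\lambda^{2R+1}).\label{K}
\end{equation}
This defines the superexchange coefficient $K$. Ordinary perturbation theory controls long chains only if $\lambda$ shrinks with their length. The next result, proved in Appendix~\ref{a:stab}, removes that restriction.

\begin{proposition}\label{p:stab}
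There are constants $\lambda_0,C>0$, independent of $q$, such that the following holds for $0<\lambda<\lambda_0$.

(a) If $K\le-C\lambda$, the ground states form exactly one totally symmetric multiplet of the $q$ moments. In particular, $\mathcal P=q$.

(b) If $K\ge C\lambda$, then $\mathcal P\le(\frac34+C\lambda/K)q+1$.

The constants depend only on $N$, $R$, the sizes, norms, and gaps of the blocks, and the norms of the links.
\end{proposition}

Here and below, ground states may be taken either in Fock space or at the particle number of the ground states of $H_0$.

When the blocks are single sites and $J_i=\lambda$, $K$ can be found exactly. Each spacer is then empty or full. Let $\delta$ and $\delta'$ be the energies needed to remove a particle from a moment and to add one. Define $w(\tau)=e^{-\delta\tau}$ for $\tau>0$ and $w(\tau)=e^{-\delta'|\tau|}$ for $\tau<0$. With $m=\min(|\tau|,|\tau'|)$, set
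\begin{equation}
g_i=\begin{cases}|\tau-\tau'|,&\tau\tau'>0,\\[1ex]
|\tau+\tau'|\,e^{-U_im}+2\cos\theta\displaystyle\int_0^m e^{-U_iu}du,&\tau\tau'<0.\end{cases}\label{g}
\end{equation}
Let $\Delta_i>0$ be the cost of one particle on an empty spacer, or of one hole on a full spacer. Define $\mathcal K_i(\tau,\tau')=e^{-\Delta_i|\tau-\tau'|}g_i$ on the half-plane $\tau>\tau'$ for an empty site, and on $\tau<\tau'$ for a full site. Elsewhere $\mathcal K_i=0$.

\begin{proposition}\label{p:ex}
For every $N\ge2$ and every sequence of $R-1$ empty and full sites between two identical moments,
\begin{equation}
K=\int_{\mathbb R^R}w(\tau_1)\prod_{i=1}^{R-1}\mathcal K_i(\tau_i,\tau_{i+1})\,w(-\tau_R)\,d^R\tau.\label{ker}
\end{equation}
Thus $K$ is a polynomial in $\cos\theta$ with nonnegative coefficients, and $K>0$ whenever $\cos\theta\ge0$.
\end{proposition}

The derivation is in Appendix~\ref{a:ex}. The cosine comes from histories in which two particles, or two holes, share a spacer and the first to arrive is also the first to leave. These histories acquire $e^{\pm i\theta}$. As a check, one empty spacer with uniform $U$ gives, at $\theta=0$, the familiar three-site superexchange $K=2a^{-2}[1/U+2/(2a+U)]$, where $a=\delta+\Delta_1$.

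\subsection{$N$-component anyons in a superlattice}

The cosine term can be made dominant. Take $J_i=J$, $U_i=U$, $L=4q-3$, and the period-four potential
\begin{equation}
(\varepsilon_1,\dots,\varepsilon_4)=\big(\tfrac\Delta2-U,\ \tfrac\Delta2,\ -\tfrac\Delta2-(N-1)U,\ \tfrac\Delta2\big).\label{pot}
\end{equation}
For $U>\Delta>0$, the occupations at $J=0$ are $1,0,N,0,1,\dots$. Appendix~\ref{a:ex} shows that, for $U\ge10\Delta$,
\begin{gather}
K=\frac{2I}{\Delta^6}\,(\cos\theta+\xi),\nonumber\\
I\ge\frac1{U+2\Delta},\qquad|\xi|\le\frac{15\Delta^2}{U^2}.\label{K4}
\end{gather}
The constants in Proposition~\ref{p:stab} are independent of $\theta$ here. Combining the two propositions with Eq.~\eqref{K4} gives the transition.

\begin{theorem}\label{t:super}
Fix $N\ge2$ and $U\ge10\Delta>0$. There are $J_0,C>0$ such that, for $0<J<J_0$ and every $q$, the superlattice \eqref{pot} has
\begin{align*}
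\mathcal P&\le(\tfrac34+CJ)q+1&&\text{if }\cos\theta\ge0,\\
\mathcal P&=q&&\text{if }\cos\theta\le-15\Delta^2/U^2-CJ.
\end{align*}
In the second case the ground states form a single totally symmetric SU($N$) multiplet.
\end{theorem}

For small $J$, the polarization per site in the thermodynamic limit equals $1/4$ on an interval around $\theta=\pi$ and is strictly smaller for $|\theta|\le\pi/2$. It is therefore nonanalytic in $\theta$. At $U=20\Delta$, for example, the change occurs within $-0.0375-CJ\le\cos\theta\le0$. In the polarized ground state $S(k=0)=q^2/(NL)$. The minimum at $k=0$ found in Ref.~\cite{BGP} becomes a Bragg peak.

\subsection{Two-component anyons at arbitrary statistics}

By Proposition~\ref{p:ex}, single-site spacers cannot lower the threshold below $\pi/2$. Larger spacers remove the threshold altogether.

\begin{theorem}\label{t:all}
Let $N=2$ and $\theta\notin2\pi\mathbb Z$, and let $U$ be any real number, possibly zero. There are periodic sequences $J_i>0$ and $\varepsilon_i$, with $U_i=U$, that have the following property. For every $q$, the ground states of the chain made of $q-1$ unit cells and three further sites form a single multiplet of total spin $q/2$.
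\end{theorem}

The construction in Appendix~\ref{a:all} uses two effects. First, a bound pair that moves one site gains a phase $\theta$ relative to two separated particles. Across a long spacer this phase accumulates until it reverses the exchange. Second, statistics generates the interactions needed to bind the pair and to form the moments. An effective repulsion from $\theta$ is known \cite{GS}. We show that a tilted triple well produces an effective attraction as well.

\section{\label{s:sum}Summary and Outlook}

The antiferromagnetism of spinor anyons depends on the potential, unlike that of spinor fermions. It is guaranteed in the half-filled uniform lattice, while a periodic modulation can replace it by ferromagnetism at any nonzero statistical phase. Table~\ref{tab} collects the results.

\begin{table}[h]
\caption{\label{tab}Ground states established in this work.}
\begin{ruledtabular}
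\begin{tabular}{llll}
Lattice&$N$&$\theta$&Ground state\\ \hline
Uniform, half filled&any&any&unique singlet\\
Period four&any&$\cos\theta\ge0$&unsaturated\\
Period four&any&as in Theorem~\ref{t:super}&ferromagnet\\
Engineered cell&2&any $\theta\ne0$&ferromagnet
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Future avenues.} Theorem~\ref{t:half} does not cover the lower fillings simulated in Ref.~\cite{BGP}, and we have not addressed the dynamics studied there. We have not computed $J_0$, determined the order of the transition, or shown that the polarization density vanishes on its antiferromagnetic side. Theorem~\ref{t:all} uses widely separated energy scales and is a statement of principle. The superlattice \eqref{pot} is the natural candidate for simulation and experiment.

\appendix

\section{\label{a:rp}Reflection positivity}

The method follows Lieb \cite{L89,L94} and Lieb and Schupp \cite{LS}. Reflection positivity is also known for parafermions \cite{JP}. Moment representations are a standard consequence of it \cite{FILS}; see Ref.~\cite{RPmag} for a recent application to magnets. What is needed here is a reflection that absorbs the occupation-dependent phase.

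\subsection*{Hard-core representation}

Apply an ordinary Jordan--Wigner transformation to each component, obtaining commuting spin operators $\sigma^\pm_{j\alpha}$. Define
\begin{align*}
d_{j\alpha}&=e^{-i\theta(N-1)j/2}\sigma^-_{j\alpha},\\
u_{j\alpha}&=d^\dagger_{j\alpha}e^{-i\theta[n_j-(N-1)/2]},\\
z_{j\alpha}&=-i(1-2n_{j\alpha})e^{-i\theta(n_j-N/2)}.
\end{align*}
For $j<l$, substitution gives
\begin{equation}
a^\dagger_{j\alpha}a_{l\alpha}=(ie^{-i\theta/2})^{l-j-1}u_{j\alpha}\Big(\prod_{j<m<l}z_{m\alpha}\Big)d_{l\alpha}.\label{str}
\end{equation}
Up to a function of $M$, the open chain is therefore
\begin{equation}
\hat H=-J\sum_{j,\alpha}(u_{j\alpha}d_{j+1,\alpha}+\text{H.c.})+\frac U2\sum_j\Big(n_j-\frac N2\Big)^2.
\end{equation}
For the closing bond,
\[
a^\dagger_{L\alpha}a_{1\alpha}=(-1)^{M_\alpha-1}e^{i\theta[M-1-(N-1)L/2]}u_{L\alpha}d_{1\alpha}.
\]
In the balanced sector $M_\alpha=L/2$ the prefactor is $e^{-i\varphi}$. There the anyon ring coincides with the translation-invariant periodic version of $\hat H$.

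Let $|s\rangle$ be a one-site occupation state with $n$ particles, created by the $d_\alpha^\dagger$, and let $|\bar s\rangle$ be its complement. Define an antiunitary involution by
\begin{equation}
|s\rangle\mapsto e^{i\theta n(N-n)/2}|\bar s\rangle.
\end{equation}
The phase angle changes by $-\theta[n-(N-1)/2]$ under $n\to n+1$. Hence the map exchanges $u_\alpha\leftrightarrow d_\alpha$. It also fixes $z_\alpha$ and sends $n_\alpha\to1-n_\alpha$.

Let $\ell=L/2$. For an operator $A$ on sites $1,\dots,\ell$, let $A'$ be its image under this map combined with $j\to L+1-j$. Then
\[
\hat H=h+h'-J\sum_AAA',
\]
where $h$ contains the terms within the left half. The sum runs over $u_{\ell\alpha}$ and $u^\dagger_{\ell\alpha}$, and on the ring also over $d_{1\alpha}$ and $d^\dagger_{1\alpha}$.

\subsection*{Uniqueness and spin}

Expand a state in a left basis and its reflected image, with coefficient matrix $X$. Then $AB'$ acts as $X\mapsto AXB^\dagger$, and
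\begin{equation}
\hat HX=hX+Xh-J\sum_AAXA^\dagger.\label{mat}
\end{equation}
This commutes with $X\mapsto X^\dagger$, so ground states can be taken Hermitian. In an eigenbasis of $X$, $\Tr(XAXA^\dagger)=\sum x_ix_j|A_{ij}|^2$. Hence $|X|$ is a ground state whenever $X$ is.

Let $X\ge0$ be a ground state and let $Xv=0$. The expectation of Eq.~\eqref{mat} in $v$ gives $XA^\dagger v=0$ for all $A$. Applying Eq.~\eqref{mat} to $v$ then gives $Xhv=0$. So $\ker X$ is invariant under $h$ and all the $A$.

The $u_{\ell\alpha}$ and their adjoints generate every operator on site $\ell$. Taking matrix elements of $h$ on that site yields $u_{\ell-1,\alpha}$, and iteration yields every operator on the left half. Therefore $X>0$. Applying this to $|X|\pm X$ shows that every Hermitian ground state is definite. Two definite matrices cannot be orthogonal, so the ground state of $\hat H$ is unique.

It overlaps the state $X=1$. Up to a phase depending only on the $n_j$, that state is
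\[
\prod_\alpha\prod_{j\le\ell}\big[c^\dagger_{j\alpha}+(-1)^{\ell-j}c^\dagger_{L+1-j,\alpha}\big]|0\rangle .
\]
Every component fills the same orbitals, so this is a balanced singlet. The ground state is therefore balanced and, having a definite Casimir, is a singlet. Every multiplet with $M=NL/2$ has a balanced member, so uniqueness carries over to the anyon ring.

\subsection*{Correlations}

For any $A\ne0$ on the left half, $\langle AA'\rangle=\Tr(XAXA^\dagger)>0$. The operator $s_j=n_{j\alpha}-n_{j\beta}$ has $s_j'=-s_{L+1-j}$, which completes part (a).

On the ring, take for $A$ a linear combination of the $s_{\ell-i}$, or of the $u_{\ell-i,\alpha}z_{\ell-i+1,\alpha}\cdots z_{\ell\alpha}$. Translation invariance and Eq.~\eqref{str} show that
\[
\big[-S_{i+j+1}\big]_{i,j\ge0},\qquad\big[(ie^{-i\theta/2})^{-i-j}C_{i+j+1}\big]_{i,j\ge0}
\]
are positive semidefinite. By Hamburger's theorem, the entries of a positive semidefinite Hankel matrix are the moments of a positive measure on $\mathbb R$. The moments are bounded, so the support lies in $[-1,1]$. This proves part (b).

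\section{\label{a:stab}Stability in long chains}

Shift each block Hamiltonian to have minimum zero, and let $g$ be the smallest block gap. Let $Q_y$ project onto the excited states of block $y$. Let $\Pi_j$ project onto the antisymmetric combination of the ground multiplets of moments $j$ and $j+1$. Write
\[
\mathcal Q=\sum_yQ_y,\quad\mathcal A=\sum_j\Pi_j,\quad P_X=\prod_{y\in X}(1-Q_y),
\]
and let $P$ be $P_X$ for the whole chain. By Eq.~\eqref{hop}, $T=\sum_xT_x$ with each $T_x$ acting on two adjacent blocks. ``Invariant'' will mean U($N$) invariant, and $C$ denotes constants independent of $q$.

We construct an invariant unitary $V$ and a number $E_{\rm F}$ such that
\begin{align}
V^\dagger HV&=E_{\rm F}+H_0-2K\lambda^{2R}\mathcal A+Z,\nonumber\\
\pm Z&\le C\lambda\mathcal Q+C\lambda^{2R+1}\mathcal A.\label{rel}
\end{align}
The strategy is adapted from proofs of gap stability \cite{BH,MZ}. A ferromagnet is gapless, so we supply a gap with an auxiliary field that drops out of $V$.

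We use two published facts.

(F1) Consider a sum of on-site Hamiltonians with unique, uniformly gapped ground states. Under a sufficiently small bounded finite-range perturbation, the ground state remains unique and gapped. The threshold and the gap bound are independent of the volume \cite{Yar}.

(F2) Call a bounded operator \emph{almost local} at $x$ if operators supported within distance $r$ of $x$ approximate it in norm faster than any power of $r$. Evolution under a bounded finite-range interaction preserves this property, with bounds polynomial in time. It is also preserved by commutation with a sum of uniformly almost local terms, and by the finite-time flow that such a sum generates. All bounds are independent of the volume \cite{BMNS,BDF,NSY}.

\subsection*{An invariant spectral flow}

Let $\Omega$ be the ground state of $H_0$ with every moment in component 1. For a small fixed $B>0$, it is the unique ground state of $H_0-BM_1$. By (F1), $H-BM_1$ has a unique ground state $\Omega_\lambda$ for $|\lambda|\le\lambda_1$, with gap larger than some $\gamma\in(0,g)$.

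Choose a real even Schwartz function $\omega$ with $\int\omega=1$ and Fourier transform supported in $(-\gamma,\gamma)$. Put $W(t)=\sgn(t)\int_{|t|}^\infty\omega$ and $\tau_t(A)=e^{iHt}Ae^{-iHt}$. Following Refs.~\cite{HW,BMNS}, define
\[
\overline A=\int\omega(t)\tau_t(A)\,dt,\qquad D=\int W(t)\tau_t(T)\,dt,
\]
and solve $\partial_\lambda V=iDV$ with $V=1$ at $\lambda=0$. Since $W'(t)=\delta(t)-\omega(t)$, we have $T+i[H,D]=\overline T$. Hence
\begin{equation}
V^\dagger HV=H_0+\sum_x\Phi_x,\qquad\Phi_x=\int_0^\lambda V^\dagger\overline{T_x}V\,d\lambda'.
\end{equation}
Both $V$ and $\Phi_x$ are invariant.

The operator $\overline{T_x}$ has no matrix elements between energies differing by $\gamma$ or more. Across such a gap, $iD$ therefore has the matrix elements of first-order perturbation theory, so $V$ transports the corresponding spectral projector.

Because $[T_x,M_1]=0$, replacing $H$ by $H-BM_1$ does not change $\tau_t(T_x)$. It follows that $V\Omega\propto\Omega_\lambda$, and that $\Omega$ is an eigenvector of every $\Phi_x$.

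Now expand
\begin{equation}
\Phi_x=\sum_{n=1}^{2R}\lambda^n\Phi_x^{(n)}+\lambda^{2R+1}Y_x(\lambda).
\end{equation}
Derivatives follow from
\begin{align*}
\partial_\lambda\tau_t(A)&=i\int_0^t\tau_s\big([T,\tau_{t-s}(A)]\big)\,ds,\\
\partial_\lambda(V^\dagger AV)&=iV^\dagger[A,D]V
\end{align*}
for fixed $A$. Each derivative of $\Phi_x$ is thus built from finitely many of the operations in (F2), integrated against rapidly decaying weights. So the $Y_x$ are uniformly almost local. Every term of the expansion is Hermitian and invariant, and has $\Omega$ as an eigenvector. We subtract these eigenvalues and collect them in $E_{\rm F}$.

\subsection*{The Taylor coefficients}

Up to the subtracted constant, $\Phi_x^{(n)}$ is an integral of nested commutators of $n$ link terms evolved with $H_0$. It is supported in an interval $X$ of bounded length.

At fixed $q$ and sufficiently small $\lambda$, the band emerging from $P$ is separated from the rest of the spectrum by more than $\gamma$. Then $[\Phi_x,P]=0$. Taylor coefficients are determined by arbitrarily small $\lambda$, so $[\Phi_x^{(n)},P_X]=0$.

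A product of $n$ link terms that restores all block particle numbers uses each link an even number of times. Suppose it leaves some link unused between every two neighboring moments. It then commutes with independent rotations of the moments, and is a scalar on the range of $P_X$. For $n\le2R$, the only other possibility is that $n=2R$ and the product uses exactly the $R$ links between one pair $j,j+1$. It then acts as a combination of $1$ and $\Pi_j$.

Thus $\Phi_x^{(n)}P_X=0$ for $n<2R$, and $(\Phi_x^{(2R)}+2\sum_jK_{xj}\Pi_j)P_X=0$ for some numbers $K_{xj}$. The sum $\sum_xK_{xj}$ involves only one segment. It equals its value for $q=2$, which is $K$ by Eq.~\eqref{K}.

A Hermitian operator $A$ with $AP_X=0$ obeys $\pm A\le\|A\|\sum_{y\in X}Q_y$. Summing over $x$ gives the term $-2K\lambda^{2R}\mathcal A$ in Eq.~\eqref{rel}, with an error bounded by $C\lambda\mathcal Q$.

\subsection*{The remainder}

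For an interval $X$, let $\mathcal Q_X$ and $\mathcal A_X$ contain the terms supported in $X$, and let $F_X$ project onto their common kernel. This kernel is an irreducible multiplet containing the restriction of $\Omega$ to $X$. We have
\begin{equation}
1-F_X\le\mathcal Q_X+|X|^3\mathcal A_X.\label{gap}
\end{equation}
Indeed, on the range of $P_X$, $1-F_X$ is the average of $\frac12(1-\pi)^\dagger(1-\pi)$ over permutations $\pi$ of the moments. Each $\pi$ is a product of at most $|X|^2/2$ transpositions $1-2\Pi_j$, each used at most $|X|$ times. The triangle and Cauchy--Schwarz inequalities give Eq.~\eqref{gap}.

Fix $Y=Y_x$, so that $Y\Omega=0$. Let $Y_r$ be its normalized partial trace onto the interval of radius $r$ about $x$, and let $F_r$ be the projector for that interval. Then $Y_r$ is invariant and $\|Y-Y_r\|\le f(r)$, where $f$ decreases faster than any power. By Schur's lemma,
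\[
\|Y_rF_r\|=\|Y_r\Omega\|\le f(r).
\]
Hence $Z_r=(1-F_r)Y_r(1-F_r)$ satisfies $\|Z_r-Y\|\le3f(r)$. Since $F_r\le F_{r-1}$, the difference $Z_r-Z_{r-1}$ annihilates $F_r$, and
\[
\pm(Z_r-Z_{r-1})\le6f(r-1)(1-F_r).
\]
Also $\pm Z_0\le\|Y\|(1-F_0)$. Sum over $r$ and $x$ using Eq.~\eqref{gap}. Because $\sum_rr^4f(r-1)<\infty$, we obtain $\pm\sum_xY_x\le C(\mathcal Q+\mathcal A)$. This proves Eq.~\eqref{rel}.

\subsection*{Proof of Proposition~\ref{p:stab}}

Since $H_0\ge g\mathcal Q$, for small $\lambda$ we have
\begin{equation}
V^\dagger HV-E_{\rm F}\ge\tfrac g2\mathcal Q-(2K+C\lambda)\lambda^{2R}\mathcal A.\label{low}
\end{equation}
If $K\le-C\lambda$, the right side is at least $\frac g2\mathcal Q+|K|\lambda^{2R}\mathcal A$. The left side vanishes on the common kernel of $\mathcal Q$ and $\mathcal A$. That kernel is therefore the ground space of $V^\dagger HV$, which proves (a).

If $K\ge C\lambda$, use a trial state of $\lfloor q/2\rfloor$ antisymmetric pairs of neighboring moments. Comparison with Eq.~\eqref{low} shows that every ground state of $V^\dagger HV$ has
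\[
\langle\mathcal A\rangle\ge(1-C\lambda/K)\lfloor q/2\rfloor,\qquad\langle\mathcal Q\rangle\le C\lambda^{2R}q.
\]
An antisymmetric pair contains a moment that is not in component 1, and each moment belongs to at most two pairs. Hence $M_1-M_2\le q-\frac12\mathcal A+C\mathcal Q$. Since $V$ commutes with $M_1-M_2$, (b) follows after enlarging $C$.

\section{\label{a:ex}Superexchange kernel}

\subsection*{Proof of Proposition~\ref{p:ex}}

By the link-counting argument of Appendix~\ref{a:stab}, closed processes with fewer than $2R$ hops are spin independent. The leading spin dependence in degenerate perturbation theory therefore comes from $PT(GT)^{2R-1}P$, where $G=-(1-P)/H_0$.

Consider the element that turns components $(\alpha,\beta)$ on the two moments into $(\beta,\alpha)$, with $\alpha\ne\beta$. Component $\alpha$ must cross every bond once to the right, and $\beta$ once to the left. No other component moves. In the $\sigma^\pm$ basis of Appendix~\ref{a:rp}, each hop has amplitude $-1$ times its statistical phase. The permutation of the two moments has element $-1$ in that basis. Thus $K$ is the sum, over allowed orderings of the hops, of the total phase divided by the product of the intermediate excitation energies.

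Write each inverse energy as $\int_0^\infty e^{-Et}dt$. The sum becomes an integral over hop times, modulo a common shift. On a given bond, let $s$ and $t$ be the times of the $\alpha$ and $\beta$ hops, and set $\tau=t-s$. The left moment is empty for a time $\tau_1$ if $\tau_1>0$, and doubly occupied for $|\tau_1|$ otherwise. This gives $w(\tau_1)$. The right moment gives $w(-\tau_R)$.

Let $(s,t)$ and $(s',t')$ belong to the bonds on the left and right of a spacer. By Eq.~\eqref{hop}, the two hops on the right bond carry the phase $e^{i\theta[\nu(s')-\nu(t')]}$. Here $\nu$ equals $\sgn\tau$ between $s$ and $t$ and vanishes elsewhere. The hops on the first bond carry no net phase. A phase thus arises only when the time intervals of adjacent bonds overlap partially.

On an empty spacer, the residence times $u=s'-s$ and $v=t-t'$ are positive, with $u+v=\tau-\tau'$. They cost $e^{-\Delta_i(u+v)}$.

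If $\tau\tau'>0$, the particles do not meet and there is no phase. Integration over $u$ gives $\tau-\tau'$.

If $\tau>0>\tau'$, they share the site for a time $\min(u,v,m)$, at extra energy $U_i$. The phase is $e^{i\theta}$ for $u<m$ and $e^{-i\theta}$ for $v<m$. It is 1 on the remaining interval, of length $|\tau+\tau'|$. Integration over $u$ gives Eq.~\eqref{g}.

A full spacer is treated in the same way, with hole residence times $s-s'$ and $t'-t$. This proves Eq.~\eqref{ker}.

\subsection*{Proof of Eq.~\eqref{K4}}

Set $\Delta=1$ and $\kappa=1/U\le1/10$. Then $\delta=U-\frac12$ and $\delta'=\Delta_i=\frac12$. Let $F(\tau)=\int w(\tau_1)\mathcal K_1(\tau_1,\tau)\,d\tau_1$. For $x>0$, direct integration gives $F(x)=\kappa^2e^{-\delta x}$ and
\begin{align*}
f(x)&\equiv e^{-x/2}F(-x)=e^{-x}\big[\tfrac12x^2+\tfrac12\kappa x+\kappa^2b(x)\big],\\
b(x)&=1-(\tfrac54-\cos\theta)(1-e^{-2Ux}).
\end{align*}
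Note that $|b|\le\frac54$. By mirror symmetry,
\[
K=\iint F(\tau)\mathcal K_2(\tau,\tau')F(-\tau')\,d\tau\,d\tau'.
\]
Define $f_1(u)=\int_u^\infty f\,dx$ and $f_2(u)=\int_u^\infty(x-u)f\,dx$. Separating the regions of equal and opposite sign gives $K=2(I\cos\theta+I')$, with
\begin{align*}
I&=\int_0^\infty e^{-Uu}f_1(u)^2\,du,\\
I'&=\int_0^\infty e^{-Uu}\big[f(u)+\kappa^2e^u\big]f_2(u)\,du.
\end{align*}
Since $\frac12\kappa\ge\frac54\kappa^2$, we have $f_1(u)\ge e^{-u}$. Hence $I\ge1/(U+2)\ge\kappa/1.2$. Also $|f_2|\le3+\kappa+\frac54\kappa^2<3.12$, so
\[
|I'|\le3.12\,\kappa^3\Big(1+\frac12+\frac54+\frac1{1-\kappa}\Big)<12.1\,\kappa^3.
\]
Therefore $|\xi|=|I'|/I<15\kappa^2$. Restoring $\Delta$ gives Eq.~\eqref{K4}.

\section{\label{a:all}Ferromagnetism at every nonzero statistical phase}

By Proposition~\ref{p:stab} with $R=2$, it suffices to find a moment and a spacer with $K<0$. We first allow the $U_i$ to vary, and then eliminate them.

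Twice below, we take a limit in which some states move to infinite energy. Eliminating them by a Schur complement gives an effective Hamiltonian that converges uniformly for bounded complex $\lambda$ and energy. Isolated ground multiplets of blocks persist near such a limit. For $q=2$, the lowest singlet and triplet levels are simple in their symmetry sectors at $\lambda=0$. They are thus analytic in a fixed disk and converge uniformly there. By Cauchy's formula, $K$ converges as well.

\subsection*{A spacer holding one pair}

Since $\theta\notin2\pi\mathbb Z$, we can choose $\ell\ge5$ with $\cos[(\ell-2)\theta]\le-\frac12$. Take $\ell$ sites with tunneling $t$, $U_x=-2$, and $\varepsilon_x=1+t^2e_x/2$. At $t=0$, empty and doubly occupied sites have energy 0, and singly occupied sites have energy 1.

Let $B_x$ annihilate a pair, let $N_x=B_x^\dagger B_x$, and let $\zeta_x$ be the number of neighbors of $x$. The second-order Hamiltonian is $t^2$ times
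\[
\sum_x\big[(e_x-\zeta_x)N_x-(e^{-i\theta}B^\dagger_xB_{x+1}+\text{H.c.})+2N_xN_{x+1}\big].
\]
Given positive numbers $\rho_1,\dots,\rho_\ell$, set $\rho_0=\rho_{\ell+1}=0$ and
\[
e_x=\zeta_x+(\rho_{x-1}+\rho_{x+1})/\rho_x-\mu.
\]
By the Perron--Frobenius theorem, the lowest one-pair state is $\phi_x=e^{i\theta x}\rho_x$, with energy $-\mu$. For small $\mu>0$ it is the only negative one-pair level, and no level is zero. Hard-core pairs on a chain are equivalent to fermions, and their interaction is repulsive. So this state is the unique ground state over all pair numbers. For small $t$ the block is therefore a spacer, with a two-particle singlet ground state $\Psi(x,y)=\Psi(y,x)$.

\subsection*{Sign of the exchange}

At each end attach a moment site with $\varepsilon=-\Lambda$, $U=2\Lambda$, and tunneling $\lambda\sqrt\Lambda$. As $\Lambda\to\infty$, the coupling tends to
\[
\lambda^2(4\mathbf S_a\cdot\mathbf S_1+4\mathbf S_b\cdot\mathbf S_\ell-2).
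\]
Second-order perturbation theory, as for Ruderman--Kittel exchange \cite{RK}, gives $K=8\chi/\|\Psi\|^2$ with
\begin{equation}
\chi=\mathrm{Re}\sum_{x<\ell,\;y>1}\Psi^*(1,y)\,G(1,y;x,\ell)\,\Psi(x,\ell).
\end{equation}
Here $G=(H_{\rm sp}-E_0)^{-1}$ on the triplet states of the spacer, labeled by ordered positions, and $E_0$ is the spacer's ground energy.

Triplets have no double occupancy, so $G$ contains no statistical phase. Between configurations $d$ hops apart, its Neumann series starts with $\frac12(t/2)^d$ times the number of shortest paths. Let $p_{xy}\ge1$ count those from $(1,y)$ to $(x,\ell)$. Then $p_{1y}=p_{x\ell}=1$.

The same $G$ generates the off-diagonal part of $\Psi$ from its diagonal part. To leading order, the source at $(z,z+1)$ is
\[
t(\phi_{z+1}+e^{i\theta}\phi_z)=t\,e^{i\theta(z+1)}(\rho_z+\rho_{z+1}).
\]
It follows that $\chi=\frac12(t/2)^{2\ell-2}[\chi_0(\rho)+o(1)]$ as $t\to0$, where $\chi_0$ is a quadratic form.

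Evaluate $\chi_0$ at $\rho=(1,0,\dots,0,1)$, and put $\vartheta=(\ell-2)\theta$. Up to a common phase, the leading amplitudes are
\begin{align*}
\Psi(1,y)&=(t/2)^{y-1}(1+\delta_{y\ell}e^{i\vartheta}),\\
\Psi(x,\ell)&=(t/2)^{\ell-x}(e^{i\vartheta}+\delta_{x1}).
\end{align*}
Therefore
\begin{align*}
\chi_0&=2(\ell-1)+\Big(1+\sum_{x,y}p_{xy}\Big)\cos\vartheta\\
&\le2(\ell-1)-\tfrac12\big[1+(\ell-1)^2\big]<0.
\end{align*}
By continuity, $\chi_0<0$ for small positive interior $\rho_x$. Fix such a $\rho$, then $\mu$, then a small $t$, and finally a large $\Lambda$. This gives $K<0$.

\subsection*{Interactions generated by statistics}

We replace each site by a noninteracting triple well $(\mathrm L,\mathrm C,\mathrm R)$, in the spirit of perturbative gadgets \cite{KKR}. Give the triple internal tunneling $\eta$ and potentials $(\sigma,e,1)$, where $\sigma=\sgn U_i$. For small $\eta$ and $e$, its low levels $\mathcal E_n$ descend from states with $n=0,1,2$ particles on C. Site R is empty. Site L is empty for $\sigma=1$ and full for $\sigma=-1$. All other states lie higher by about 1 or more.

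At $\theta=0$ the particles are free fermions, so $\mathcal E_2+\mathcal E_0-2\mathcal E_1=0$. By Appendix~\ref{a:ex}, $\theta$ first enters at order $\eta^4$, through partially overlapping excursions across the two bonds. These have intermediate energies $1,2,1$ at $e=0$.

For $\sigma=1$, they are $(\mathrm{C\to L},\mathrm{C\to R},\mathrm{L\to C},\mathrm{R\to C})$ and its reverse. They require $n=2$, and either component can go left. They contribute $-2\eta^4\cos\theta$ to $\mathcal E_2$.

For $\sigma=-1$, they are $(\mathrm{L\to C},\mathrm{C\to R},\mathrm{C\to L},\mathrm{R\to C})$ and its reverse. They require $n=1$, and exclusion fixes the components. They contribute $-\eta^4\cos\theta$ to $\mathcal E_1$.

In both cases, for $e=O(\eta^2)$,
\begin{equation}
\mathcal E_2+\mathcal E_0-2\mathcal E_1=2\sigma(1-\cos\theta)\eta^4+O(\eta^6).
\end{equation}
Multiply the Hamiltonian of triple $i$ by $s_i=|U_i|/[2(1-\cos\theta)\eta^4]$. Since $\mathcal E_1-\mathcal E_0=e+O(\eta^2)$, we can choose $e=O(\eta^2)$ so that $s_i(\mathcal E_1-\mathcal E_0)=\varepsilon_i$. As $\eta\to0$, the low levels then tend to $v_i(n)$, up to a constant.

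Join neighboring triples by tunneling $J_i/\eta^2$. First-order perturbation theory gives the following actions on the low states, up to $O(\eta^3)$:
\begin{align*}
c^\dagger_{\mathrm R}e^{-i\theta n_{\mathrm R}}&\to\eta\,c^\dagger_{\mathrm C}e^{-i\theta n_{\mathrm C}},\\
c_{\mathrm L}&\to\begin{cases}\eta\,c_{\mathrm C},&\sigma=1,\\-\eta e^{-i\theta}c_{\mathrm C},&\sigma=-1.\end{cases}
\end{align*}
The projected link thus tends to the hopping \eqref{hop} with amplitude $J_i$. Its constant phase can be gauged away on an open chain.

The links have norm $O(\eta^{-2})$, while the gap to the other states is of order $\eta^{-4}$. The Schur-complement correction therefore converges to its second-order value computed with the $\eta=0$ states. That value comes from a hop from a full outer site to an adjacent empty one and back. It does not involve the central sites, so it is a scalar and does not affect $K$.

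For small $\eta$, we have thus obtained a three-site moment and a $3\ell$-site spacer with $U_i=0$ and $K<0$. These properties persist under a small uniform interaction of either sign. Proposition~\ref{p:stab} then gives the ferromagnet for small $\lambda$. Multiplying $H$ by a positive constant brings the interaction to any prescribed $U$, which proves Theorem~\ref{t:all}.

\end{document}
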